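\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{Var}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Mean-field cut-off by gradient contraction]
{Cut-off for the mean-field Ising model:\\
a short proof by gradient contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Luczak and Peres proved that for $\beta<1$ the Glauber dynamics of
the Curie--Weiss model has a cut-off at $[2(1-\beta)]^{-1}n\log n$ with
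window $n$. We give a short proof that uses no coupling. Both bounds come
from one inequality, which shows that a step of the dynamics contracts the
maximal Euclidean length of the discrete gradient by the factor
$1-(1-\beta)/n$. We add brief proofs of their two companion results, for
$\beta=1$ and for the restricted dynamics at $\beta>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its dynamics}

Fix $\beta\ge0$ and let $\Omega=\{-1,1\}^n$. The \emph{Curie--Weiss model},
or Ising model on the complete graph $K_n$, is the probability measure
\[
  \mu(\sigma)\propto
  \exp\Bigl(\frac{\beta}{n}\sum_{i<j}\sigma(i)\sigma(j)\Bigr),
  \qquad\sigma\in\Omega .
\]
Write $S(\sigma)=n^{-1}\sum_i\sigma(i)$ for the \emph{magnetization}. A step
of the \emph{Glauber dynamics} $(X_t)$ picks a uniform site $j$ and resamples
its spin from $\mu$ given the other spins. The new spin is $+1$ with
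probability
\[
  p_j(\sigma)=\tfrac12+\tfrac12\tanh\bigl(\beta[S(\sigma)-\sigma(j)/n]\bigr),
\]
which does not depend on $\sigma(j)$. This chain is ergodic and reversible
for $\mu$. We denote its transition matrix by $P$ and put $S_t=S(X_t)$. A
subscript on $\P$, $\E$ or $\var$ gives the initial state or law.

\subsection{Mixing and cut-off}

Let
\[
  d_n(t)=\max_{\sigma}\|P^t(\sigma,\cdot)-\mu\|_{\TV},
  \qquad \tmix=\min\{t: d_n(t)\le 1/4\},
\]
with non-integer times rounded down. There is a \emph{cut-off} at $t_n$ with
\emph{window} $w_n=o(t_n)$ when
\[
  \lim_{\gamma\to\infty}\liminf_{n\to\infty}d_n(t_n-\gamma w_n)=1
  \quad\text{and}\quad
  \lim_{\gamma\to\infty}\limsup_{n\to\infty}d_n(t_n+\gamma w_n)=0 .
\]
For $\beta<1$ we use throughout the notation
\[
  \kappa=1-\beta,\qquad \rho=1-\frac{\kappa}{n},\qquad
  t_n=\frac{n\log n}{2\kappa}.
\]
Path coupling (Bubley and Dyer \cite{BD}) contracts the Hamming distance by
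the factor $\rho$ per step. This gives $d_n(t)\le n\rho^t$, which is small
only after time $2t_n$. To reach $t_n$, the prefactor $n$ must be replaced by
$O(\sqrt n)$.

\subsection{Results}

Our subject is the main theorem of Levin, Luczak and Peres \cite{LLP}.

\begin{maintheorem}\label{thm.high}
For every fixed $\beta\in[0,1)$, the Glauber dynamics has a cut-off at
$t_n=[2(1-\beta)]^{-1}n\log n$ with window $n$.
\end{maintheorem}

The original proof brings two magnetizations together by a sequence of
couplings. It also reduces the dynamics, after a burn-in, to a
two-coordinate chain, and couples that chain by comparison with a random
walk. Ding, Lubetzky and Peres \cite{DLP} extended this route to
$\beta=\beta(n)\to1$. Information percolation (Lubetzky and Sly \cite{LS})
applies to general graphs at sufficiently high temperature. The curvature
criterion of Pedrotti and Salez \cite{PS} gives cut-off for many chains, but
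does not locate it.

We measure a function by the Euclidean length of its discrete gradient. For
a function with values in $[0,1]$, this length is $O(1)$ after $n$ steps, and
it then decays like $\rho^t$. A function whose gradient has length at most
$L$ everywhere varies by at most $2L\sqrt n$ over the cube. This is the whole
upper bound. The same decay bounds the variance of $S_t$, as the lower bound
requires.

This scheme has precedents. Deducing variance bounds and their reverses from
a gradient estimate is the Bakry--\'Emery method; see \cite[Section
4.7]{BGL}. For curvature bounds for other Ising dynamics, see Pedrotti
\cite{Ped} and Chen, Chen and Zhang \cite{CCZ}. The closest work in method
is the preprint of OpenAI \cite{OAI} on the Sherrington--Kirkpatrick model.
It also combines decay of the Euclidean gradient with a martingale energy
estimate and with the inequality in Lemma~\ref{lem.osc} below. The decay is
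proved there by a long asymptotic analysis, and no window is obtained. Our
contribution is Proposition~\ref{prop.grad}: for the Curie--Weiss model, the
decay holds at every step with the sharp rate, by the Cauchy--Schwarz
inequality. The proof of Theorem~\ref{thm.high} uses no result from any of
these papers.

For completeness we also prove the two other theorems of \cite{LLP}. The
\emph{restricted dynamics} lives on $\{\sigma:S(\sigma)\ge0\}$. It makes a
Glauber step and then reverses all spins if the magnetization has become
negative. Its mixing time is defined using its own stationary law.

\begin{maintheorem}\label{thm.crit}
For $\beta=1$, the Glauber dynamics has $\tmix=\Theta(n^{3/2})$.
\end{maintheorem}

\begin{maintheorem}\label{thm.low}
For every fixed $\beta>1$, the restricted dynamics has
$\tmix=\Theta(n\log n)$.
\end{maintheorem}

For these two we keep the plan of \cite{LLP}, a reduction to hitting times of
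the magnetization, and shorten it with standard tools. Sharper results are in
\cite{DLP,DLPc}.

Sections~\ref{sec.prelim} and~\ref{sec.cutoff} contain the entire proof of
Theorem~\ref{thm.high}. Sections~\ref{sec.crit} and~\ref{sec.low} treat
Theorems~\ref{thm.crit} and~\ref{thm.low}, and Section~\ref{sec.rem} comments
on the scope of the method.

\section{Preliminaries}\label{sec.prelim}

In this section and the next, $\beta<1$ and $n\ge9$. Let $\sigma^i$ be
$\sigma$ with spin $i$ reversed, and let $\sigma^{i,\pm}$ be $\sigma$ with
spin $i$ set to $\pm1$. For $f:\Omega\to\R$, define
\[
  \partial_if(\sigma)=f(\sigma^{i,+})-f(\sigma^{i,-}),\qquad
  |\nabla f|^2=\sum_{i=1}^n(\partial_if)^2,\qquad
  \|\nabla f\|=\max_\sigma|\nabla f|(\sigma).
\]
Since $\tanh$ is $1$-Lipschitz, and both $p_j$ and $1-p_j$ are at least
$(1+e^2)^{-1}>1/9$,
\begin{equation}\label{eq.basic}
  |\partial_ip_j|\le\frac\beta n,\qquad
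  P(\sigma,\sigma)\ge\frac19,\qquad
  \frac1{9n}\le P(\sigma,\sigma^i)\le\frac1n .
\end{equation}

\subsection{Gradient contraction}

\begin{proposition}\label{prop.grad}
Every $f:\Omega\to\R$ satisfies
\begin{align}
  \|\nabla Pf\|&\le\rho\,\|\nabla f\|,\label{eq.sup}\\
  |\nabla Pf|^2&\le(1+3/n)^2\,P\bigl(|\nabla f|^2\bigr)
  \quad\text{pointwise}.\label{eq.point}
\end{align}
\end{proposition}

\begin{proof}
Write $P=n^{-1}\sum_jP_j$, where
$P_jf(\sigma)=f(\sigma^{j,-})+p_j(\sigma)\,\partial_jf(\sigma)$ is the update
of site $j$. The product rule
$\partial_i(gh)(\sigma)
=g(\sigma)\,\partial_ih(\sigma)+\partial_ig(\sigma)\,h(\sigma^i)$
gives
\[
  \partial_iP_jf(\sigma)
  =P_j\partial_if(\sigma)+\partial_ip_j(\sigma)\,\partial_jf(\sigma^i)
  \qquad(j\ne i).
\]
For $j=i$ we have $\partial_iP_if=0$, while $P_i\partial_if=\partial_if$.
Averaging over $j$,
\[
  \partial_iPf=Q\,\partial_if+r_i,\quad\text{where}\quad
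  Q=P-\frac1nI,\quad
  r_i(\sigma)=\frac1n\sum_{j\ne i}
     \partial_ip_j(\sigma)\,\partial_jf(\sigma^i).
\]
By \eqref{eq.basic} the entries of $Q$ are non-negative, and by
Cauchy--Schwarz $|r_i(\sigma)|\le\beta n^{-3/2}|\nabla f|(\sigma^i)$. The
triangle inequality in $\R^n$ therefore yields
\begin{equation}\label{eq.key}
  |\nabla Pf|(\sigma)\le Q|\nabla f|(\sigma)
  +\frac\beta n\Bigl(\frac1n\sum_{i=1}^n|\nabla f|^2(\sigma^i)\Bigr)^{1/2}.
\end{equation}
The rows of $Q$ sum to $1-1/n$, so \eqref{eq.sup} follows. For
\eqref{eq.point}, use $Q|\nabla f|\le P|\nabla f|\le(P|\nabla f|^2)^{1/2}$ in
the first term of \eqref{eq.key}, and $1/n\le9P(\sigma,\sigma^i)$ inside the
square root.
\end{proof}

\subsection{Variance}

\begin{lemma}\label{lem.var}
For all $f$, $\sigma$ and $t$,
\[
  \frac1{81}\,\Sigma\le\var_\sigma f(X_t)\le\Sigma,
  \qquad\text{where}\quad
  \Sigma=\frac1n\sum_{s=0}^{t-1}P^{t-1-s}\bigl(|\nabla P^sf|^2\bigr)(\sigma).
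\]
\end{lemma}

\begin{proof}
Let $V(g)=P(g^2)-(Pg)^2$ be the one-step variance. Telescoping gives
\[
  \var_\sigma f(X_t)=P^t(f^2)(\sigma)-(P^tf)^2(\sigma)
  =\sum_{s=0}^{t-1}P^{t-1-s}V(P^sf)(\sigma),
\]
so it suffices to show that $|\nabla g|^2/(81n)\le V(g)\le|\nabla g|^2/n$. By
\eqref{eq.basic},
\[
  V(g)(\sigma)\le\E_\sigma\bigl[(g(X_1)-g(\sigma))^2\bigr]
  \le\frac1n|\nabla g|^2(\sigma).
\]
In the other direction, write
$V(g)(\sigma)=\sum_{\{\eta,\zeta\}}
P(\sigma,\eta)P(\sigma,\zeta)(g(\eta)-g(\zeta))^2$,
a sum over unordered pairs. Keep only the pairs $\{\sigma,\sigma^i\}$ and
apply \eqref{eq.basic}.
\end{proof}

\subsection{Oscillation}

\begin{lemma}\label{lem.osc}
Every $g:\Omega\to\R$ satisfies $\max g-\min g\le2\sqrt n\,\|\nabla g\|$.
\end{lemma}

\begin{proof}
If $\sigma$ and $\eta$ differ at $k\ge1$ sites, then one of these sites has
$|\partial_ig(\sigma)|\le\|\nabla g\|/\sqrt k$. Reverse that spin of $\sigma$
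and repeat until $\eta$ is reached. The total change in $g$ is at most
$\|\nabla g\|\sum_{k\le n}k^{-1/2}\le2\sqrt n\,\|\nabla g\|$.
\end{proof}

\section{Cut-off at high temperature}\label{sec.cutoff}

Theorem~\ref{thm.high} follows from Theorems~\ref{thm.ub} and~\ref{thm.lb}
below on letting $\gamma\to\infty$. Since $\log\rho=-\kappa/n+O(n^{-2})$, for
each fixed $\gamma\in\R$ we have
\begin{equation}\label{eq.limit}
  \sqrt n\,\rho^{\lfloor t_n+\gamma n\rfloor}\longrightarrow
  e^{-\kappa\gamma}\qquad(n\to\infty).
\end{equation}

\subsection{Upper bound}

\begin{theorem}\label{thm.ub}
For integers $t\ge n$, we have $d_n(t)\le200\sqrt n\,\rho^{t-n}$. In
particular,
\[
  \limsup_{n\to\infty}d_n(t_n+\gamma n)\le200\,e^{-\kappa(\gamma-1)}.
\]
\end{theorem}

\begin{proof}
Let $f$ be the indicator of a set $A\subset\Omega$. Iterating
\eqref{eq.point} and using $(1+3/n)^{2n}\le e^6$, we get
\[
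  |\nabla P^{n-1}f|^2\le e^6\,P^{n-1-s}\bigl(|\nabla P^sf|^2\bigr)
  \qquad(0\le s\le n-1).
\]
Average over $s$ and apply Lemma~\ref{lem.var} at time $n$:
\[
  |\nabla P^{n-1}f|^2(\sigma)\le81e^6\var_\sigma f(X_n)
  \le\frac{81e^6}{4}<100^2 .
\]
Hence $\|\nabla P^tf\|\le100\rho^{t-n}$ by \eqref{eq.sup}. As $\mu(A)$ is an
average of the values of $P^tf$, Lemma~\ref{lem.osc} gives
$|P^t(\sigma,A)-\mu(A)|\le200\sqrt n\,\rho^{t-n}$ for all $\sigma$ and $A$.
The last assertion follows from \eqref{eq.limit}.
\end{proof}

\subsection{Lower bound}

As in \cite{LLP}, we apply Chebyshev's inequality to the magnetization. At
every temperature its drift is
\begin{equation}\label{eq.drift}
  n(PS-S)=\frac1n\sum_{j=1}^n(2p_j-1)-S=\tanh(\beta S)-S+\theta,
  \qquad|\theta|\le\frac\beta n .
\end{equation}

\begin{theorem}\label{thm.lb}
For each fixed $\gamma>0$,
\[
  \liminf_{n\to\infty}d_n(t_n-\gamma n)
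  \ge1-800\,\kappa^{-3}e^{-2\kappa\gamma}.
\]
\end{theorem}

\begin{proof}
Since $\|\nabla S\|^2=4/n$, Lemma~\ref{lem.var} and \eqref{eq.sup} give
\begin{equation}\label{eq.varS}
  \var_\sigma(S_t)\le\frac4{n^2}\sum_{s\ge0}\rho^{2s}\le\frac4{\kappa n}.
\end{equation}
Letting $t\to\infty$ gives the same bound for $\var_\mu(S)$.

Start from the all-plus configuration $\one$, and let $m_t=\E_{\one}S_t$. By
\eqref{eq.drift} and the inequality $|\tanh u-u|\le u^2$, we have
$PS\ge\rho S-S^2/n-1/n^2$. Taking expectations and using \eqref{eq.varS},
\[
  m_{t+1}\ge\varphi(m_t),\qquad\text{where}\quad
  \varphi(m)=\rho m-\frac{m^2}{n}-\frac5{\kappa n^2}.
\]
We compare $m_t$ with
\[
  a_t=\frac\kappa5\bigl(\rho^t+\rho^{2t}\bigr)-\frac6{\kappa^2n}.
\]
For $n\ge36/\kappa^3$ we have $\rho\ge4/5$, and so
\[
  n(\rho a_t-a_{t+1})=\frac{\kappa^2\rho}{5}\rho^{2t}+\frac6{\kappa n}
  \ge\frac{4\kappa^2}{25}\rho^{2t}+\frac{36}{\kappa^4n^2}+\frac5{\kappa n}
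  \ge a_t^2+\frac5{\kappa n}.
\]
That is, $a_{t+1}\le\varphi(a_t)$. Since $a_0\le1=m_0$ and $\varphi$ is
increasing on $(-\infty,1]$, induction gives $m_t\ge a_t$ for all $t$.

Now take $t=\lfloor t_n-\gamma n\rfloor$. By \eqref{eq.limit},
$\liminf_n\sqrt n\,m_t\ge\kappa e^{\kappa\gamma}/5$. By symmetry $S$ has mean
zero under $\mu$. Thus, for large $n$, Chebyshev's inequality and
\eqref{eq.varS} give
\[
  d_n(t)\ge1-\P_{\one}(S_t<m_t/2)-\mu(S\ge m_t/2)
  \ge1-\frac{32}{\kappa nm_t^2},
\]
and the result follows.
\end{proof}

This completes the proof of Theorem~\ref{thm.high}.

\section{The critical temperature}\label{sec.crit}

From here on $\beta\ge1$ is fixed and $n$ is large. The positive constants
$c$ and $C$ depend only on $\beta$ and may change between occurrences. An
update gives either spin with probability at least
$\delta=(1+e^{2\beta})^{-1}$.

\subsection{Reduction to a hitting time}

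The process $(S_t)$ is a Markov chain. By the symmetry
$\sigma\mapsto-\sigma$, the restricted dynamics can be realized as $\pm X_t$
with a time-dependent sign, so its magnetization is the Markov chain
$(|S_t|)$.

\begin{lemma}\label{lem.hit}
Consider either dynamics. Let $z$ be a state of its magnetization chain, and
suppose that the hitting time $\tau_z$ has mean at most $T$ from every start.
Then $\tmix\le C(T+n\log n)$.
\end{lemma}

\begin{proof}
The first step is a standard argument from \cite[Chapter 10]{LP}. Let $M$ and
$\pi$ be the transition matrix and stationary law of the magnetization chain.
The operator $P$ is an average of orthogonal projections in $L^2(\mu)$, and
$M$ is its restriction to functions of $S$, or of $|S|$. So $M$ is reversible
with non-negative eigenvalues, and $h_t=M^t(z,z)/\pi(z)-1$ is non-negative
and non-increasing. Every finite ergodic chain satisfies
$\sum_{t\ge0}h_t=\E_\pi\tau_z$ \cite[Lemma 2.11]{AF}. By Cauchy--Schwarz,
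\[
  4\|M^t(z,\cdot)-\pi\|_{\TV}^2\le h_{2t}\le T/(2t).
\]
Take $t=\lceil32T\rceil$. By the strong Markov property at $\tau_z$, the
magnetization at time $2t$ is within $T/t+\sqrt{T/(8t)}\le1/8$ of $\pi$, from
any start.

The second step is a variant of \cite[Lemma 2.9]{LLP}. Exchanging the spins
at two sites $i,j$ maps the dynamics to a copy of itself. The two copies meet
when the spins at $i$ and $j$ agree, and until then this has probability at
least $\delta/n$ at each step. Two configurations of equal magnetization are
joined by at most $n$ exchanges. Hence the laws of the chains started from
them are within $n(1-\delta/n)^u\le1/8$ of each other at time
$u=\lceil\delta^{-1}n\log(8n)\rceil$.

Finally, couple the state at time $2t$ with a stationary configuration so
that the magnetizations agree with probability at least $7/8$, and run $u$
more steps. This shows that $d_n(2t+u)\le1/4$.
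\end{proof}

We bound $T$ by Foster's criterion: if a function $F$ decreases in
expectation by at least $\varepsilon$ in a step from any $s\ne z$, then
optional stopping allows $T=(\max F-\min F)/\varepsilon$. Put
\[
  b(s)=\tanh(\beta s)-s,\qquad LF(s)=n\bigl(\E_sF(S_1)-F(s)\bigr).
\]
From $s$, the chain $(S_t)$ moves by $\pm2/n$ with some total probability
$q\in[\delta,1]$, and otherwise stays put. If $F$ is smooth on
$[s-2/n,s+2/n]$, then Taylor's formula and \eqref{eq.drift} give
\begin{equation}\label{eq.taylor}
  LF(s)=b(s)F'(s)+\frac{2q}{n}F''(s)
  +O\Bigl(\frac{\max|F'|}{n}+\frac{\max|F'''|}{n^2}\Bigr),
\end{equation}
with the maxima taken over that interval.

\subsection{Upper bound}

Let $\beta=1$, and let $z\in\{0,1/n\}$ be the least non-negative value of
$S$. Take $F(s)=u/(1+u)$, where $u=n^{1/4}|s-z|$. The function $b$ is odd,
$b(x)\le-cx^3$ on $[0,2]$, and $b(s)=b(s-z)+O(1/n)$. So for every state
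$s\ne z$, \eqref{eq.taylor} gives
\[
  LF(s)\le-\frac{c}{\sqrt n}\Bigl(\frac{u^3}{(1+u)^2}+\frac1{(1+u)^3}\Bigr)
  +O(n^{-3/4})\le-\frac{c}{\sqrt n}.
\]
As $0\le F\le1$, we may take $T=Cn^{3/2}$, and Lemma~\ref{lem.hit} gives
$\tmix\le Cn^{3/2}$.

\subsection{Lower bound}

We go through the spectral gap $g$, as in \cite{DLP}. For $\beta=1$, the law
of $n^{1/4}S$ under $\mu$ converges to a non-degenerate limit (Simon and
Griffiths \cite{SG}; see \cite[Theorem V.9.5]{Ellis}). Hence
$\var_\mu(S)\ge cn^{-1/2}$, and the variational formula gives
\[
  g\le\frac{\E_\mu[(S_1-S_0)^2]}{2\var_\mu(S)}\le Cn^{-3/2}.
\]
An ergodic reversible chain satisfies $\tmix\ge(1/g-1)\log2$
\cite[Theorem 12.5]{LP}. This proves Theorem~\ref{thm.crit}.\qed

\section{Restricted dynamics at low temperature}\label{sec.low}

\subsection{Upper bound}

Let $\beta>1$. The function $b$ is strictly concave on $[0,1]$, with simple
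zeros at $0$ and at some $s^\star\in(0,1)$. Thus $b(s)/[s(s^\star-s)]$ is
bounded above and below by positive constants there. Choose $c_0>0$ with
$b(s)\ge c_0s$ on $[0,s^\star/2]$, and let $z$ be the largest value of $S$
not exceeding $s^\star$. With $u=\sqrt n\,|s-z|$, $v=\sqrt n\,s$ and
$A=8/c_0$, put
\[
  F_1(s)=\log(1+u),\qquad F_2(s)=-\log(A+v^2).
\]
For a state $s\ge0$ other than $z$, \eqref{eq.taylor} gives
\begin{align*}
  LF_1(s)&\le-\frac{csu}{1+u}-\frac{4\delta}{(1+u)^2}+O(n^{-1/2})
          \le-cs+O(n^{-1/2}),\\
  LF_2(s)&=\frac1{A+v^2}
     \Bigl(-2\sqrt n\,b(s)\,v+4q\,\frac{v^2-A}{v^2+A}\Bigr)+O(n^{-1/2}).
\end{align*}
Suppose that $s\le s^\star/2$, so that $\sqrt n\,b(s)\ge c_0v$. The bracket
is at most $-4\delta/3$ if $v^2\le A/2$, and at most $-2c_0v^2+4\le-c_0v^2$
otherwise. In both cases $LF_2(s)\le-c$. For $s^\star/2<s<z$ we have
$b(s)\ge0$ and $v^2\ge cn$, so $LF_2(s)\le O(n^{-1/2})$.

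It follows that $F(s)=F_1(s)+F_2(\min\{s,z\})$ satisfies $LF(s)\le-c$ at
every state $s\ge0$ other than $z$. Replacing $S_1$ by $|S_1|$ preserves this
bound, since $F(|s|)\le F(s)$ for $|s|\le z$. As $|F|\le C\log n$ on $[0,1]$,
we may take $T=Cn\log n$ for the chain $(|S_t|)$. Lemma~\ref{lem.hit} gives
$\tmix\le Cn\log n$.

\subsection{Lower bound}

We use an approximate eigenfunction, in the manner of Wilson \cite{W}. Let
$w\in\{-1,0,1\}^n$ have $\lfloor n/2\rfloor$ entries of each sign, and set
$W(\sigma)=\sum_iw_i\sigma(i)$. The stationary law of the restricted dynamics
is exchangeable and $\sum_iw_i=0$, so under this law
\[
  \E W^2=2\lfloor n/2\rfloor\bigl(1-\E[\sigma(1)\sigma(2)]\bigr)\le2n .
\]
Start from a configuration with $W=2\lfloor n/2\rfloor$ and $S\ge0$. Since
$|W|$ is unchanged by reversing all spins, we may compute with the
unrestricted dynamics.

We can write $2p_i(\sigma)-1=\alpha(S)-\sigma(i)\xi(S)$, where
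$0\le\xi\le\beta/n$. Because $\sum_iw_i=0$, this gives $PW=\lambda(S)W$, with
\[
  \lambda=1-\frac{1+\xi}{n}\ge\lambda_0:=1-\frac1n-\frac\beta{n^2}.
\]
Thus $N_t=W(X_t)/\prod_{s<t}\lambda(S_s)$ is a martingale with $N_0\ge n-1$.
As $W$ changes by at most $2$ in a step, $\var(N_t)\le4t\lambda_0^{-2t}$. For
$t=\lfloor\frac14n\log n\rfloor$ we have $\lambda_0^t\sim n^{-1/4}$, so
$\var(N_t)=o(n^2)$. With probability tending to one, therefore, $N_t\ge n/2$
and $W(X_t)\ge n^{3/4}/3$. The event $|W|\ge n^{3/4}/3$ has stationary
probability $O(n^{-1/2})$. Hence $\tmix\ge\frac14n\log n$ for large $n$,
which proves Theorem~\ref{thm.low}.\qed

\section{Remarks}\label{sec.rem}

The proof of Theorem~\ref{thm.ub} uses only \eqref{eq.basic}, and neither
monotonicity nor the symmetry between sites. So that bound holds unchanged
for every measure proportional to
$\exp(\beta\sum_{i<j}J_{ij}\sigma(i)\sigma(j))$ with $\beta<1$ and
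$|J_{ij}|\le1/n$, whatever the signs of the interactions.

The method has two limits. The estimate of $r_i$ in
Proposition~\ref{prop.grad} relies on each interaction being of order $1/n$,
so it does not cover graphs of bounded degree. Also, when
$\kappa=\kappa(n)\to0$, Theorem~\ref{thm.ub} remains valid but gives $\log n$
in place of the sharp factor $\log(\kappa^2n)$ found in \cite{DLP}.

\end{document}
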